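\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Dom}{\operatorname{Dom}}

\title{Min-Plus OMv: A Larger Equivalence Class\\ and Faster Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hu and Polak proved that the Online Boolean Matrix-Vector Multiplication (OMv) Hypothesis is equivalent to its analogues for five other products. One of these is a special case of the min-plus product, in which both factors have entries in $[n]$ and one is monotone; its reduction is randomized. We make the whole equivalence deterministic and extend it to much more general min-plus instances. It suffices that one of three matrices (the input, the queries, or the answers) has small variation or small select-plus rank, and the other two may be arbitrary. For min-plus OMv with no promise at all, we give a randomized algorithm with running time $n^3/2^{\Omega(\sqrt{\log n})}$ and a deterministic cell-probe data structure with $O(n^{3/2})$ probes per query. Both bounds are of the same form as the best ones known for the Boolean problem.
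\end{abstract}

\section{Introduction}

Many dynamic algorithms are known to be optimal only under the OMv Hypothesis~\cite{HKNS15}. It states that multiplying an $n\times n$ Boolean matrix by $n$ vectors takes time $n^{3-o(1)}$ when each product must be reported before the next vector arrives. The hypothesis has recently become more important, because the APSP and 3SUM Hypotheses, two other common sources of dynamic lower bounds, have been refuted~\cite{AV26}.

One way to support a hypothesis is to derive it from one that looks weaker. Hu and Polak~\cite{HP24} did so by showing that a truly subcubic algorithm for Boolean-OMv would give such algorithms for the $\exists$equality, $\exists$dominance, min-witness, min-max, and bounded monotone min-plus products. The last of these stands apart. Its reduction is the only randomized one, and it is the only problem with a promise on the input. Without the promise we get Min-Plus-OMv, whose hardness has been used as a separate assumption~\cite{CDGVXY18}. Hu and Polak expected this problem to lie outside their class, since a simple reduction to Boolean-OMv would have refuted the APSP Hypothesis. That objection no longer applies, and so we ask:
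\begin{center}
\emph{How much harder is online min-plus multiplication\\ than online Boolean multiplication?}
\end{center}

\subsection{Our contributions}

An instance of Min-Plus-OMv involves three matrices: the input $M$, the matrix $V$ whose columns are the queries, and the matrix $U$ whose columns are the answers. We show that mild structure in any one of them puts the problem in the class of Boolean-OMv.

We use two measures of structure. The \emph{variation} of an $n\times n$ matrix $X$ is
\[\var(X):=\sum_{i,k<n}\bigl|X[i,k]-X[i+1,k]-X[i,k+1]+X[i+1,k+1]\bigr|.\]
Its \emph{select-plus rank}~\cite{Fis26} is the least $r$ for which there are vectors $a_1,b_1,\dots,a_r,b_r$ such that every entry $X[i,k]$ equals $a_h[i]+b_h[k]$ for some $h$.

\begin{theorem}\label{thm:main}
The following problems are equivalent under deterministic subcubic reductions:
\begin{itemize}[nosep]
\item Boolean-, $\exists$Equality-, $\exists$Dominance-, Min-Witness-, and Min-Max-OMv;
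\item Bounded Monotone Min-Plus-OMv;
\item Low-Variation Min-Plus-OMv, where one of $M,V,U$ has variation at most $n^{2+\eta}$;
\item Low-Rank Min-Plus-OMv, where one of $M,V,U$ has select-plus rank at most $n^{\eta}$.
\end{itemize}
For the last two problems, a truly subcubic algorithm means one that runs in time $O(n^{3-\delta})$ for some constants $\delta,\eta>0$.
\end{theorem}

The equivalence of the problems in the first two items, with a randomized reduction for the second, is the main theorem of~\cite{HP24}. Theorem~\ref{thm:main} removes the randomness and adds the last two items.

A bounded monotone matrix has variation at most $2n^2$, so the third item contains the second. It also contains bounded-difference matrices and matrices that are monotone up to small noise. It covers instances in which only the \emph{answers} are bounded and monotone, as distances are in an unweighted decremental graph. The fourth item contains node-weighted instances and matrices with few distinct values in each row or in each column. In all these cases the other two matrices may have arbitrary polynomially bounded entries, and the algorithm is not given a decomposition. Both items follow from Theorem~\ref{thm:tame}, which needs the rank to be small only approximately and only on small tiles.

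\paragraph{Min-plus with no promise.}
The fastest known algorithm for Boolean-OMv, due to Larsen and Williams~\cite{LW17}, takes time $n^3/2^{\Omega(\sqrt{\log n})}$. We obtain the same bound for all min-plus instances.

\begin{theorem}\label{thm:ram}
Min-Plus-OMv can be solved in time $n^3/2^{\Omega(\sqrt{\log n})}$ by a randomized algorithm that is correct with high probability.
\end{theorem}

\paragraph{The cell-probe model.}
Hu and Polak noted that the problems in their class are truly subcubic when only memory accesses are counted. This too holds with no promise.

\begin{theorem}\label{thm:cell}
For every $t\in[n]$ there is a deterministic cell-probe data structure for Min-Plus-OMv that stores $M$ and $O(tn)$ further words, and answers each query with $O(tn+n^2/t)$ probes in the worst case. In particular, $O(n^{3/2})$ probes per query suffice.
\end{theorem}

Chakraborty, Kamma, and Larsen~\cite{CKL18} proved an $\Ot(n^{3/2})$ bound for the Boolean product. They also proved that, for structures storing $M$ and between $n$ and $n^2$ extra bits, the product of the query time and the number of extra bits is $\widetilde\Omega(n^3)$. For $t\le\sqrt n$, Theorem~\ref{thm:cell} is therefore optimal among such structures up to logarithmic factors. To our knowledge, neither a superpolylogarithmic saving in the word RAM nor a truly subquadratic cell-probe query bound was known for Min-Plus-OMv.

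\subsection{Technical overview}

All our algorithms keep a few queries together with their answers and compare each new query with them. Larsen and Williams~\cite{LW17} used this idea in the Boolean setting, where a stored query certifies an all-zero submatrix.

\paragraph{Replacing random pivots.}
The reduction of~\cite{HP24} follows the static algorithms of~\cite{BGSV19,VX20}. An output entry with few near-minimizers is computed by listing them. An entry with many is computed with the help of a randomly sampled column. A deterministic online algorithm cannot fix the sample in advance, since later queries may avoid it. We use the sample only in the analysis: its existence shows that the entries with many near-minimizers form a partial matrix of low approximate select-plus rank. In Section~\ref{sec:tame} we give a deterministic procedure that learns any such matrix column by column. The same procedure, run on small tiles of $M$, $V$, or $U$, finds the near-minimizers.

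\paragraph{Queries as lower bounds.}
A query $v$ with answer $u$ proves that $M[i,k]\ge u[i]-v[k]$ for all $i,k$. Given stored queries, a new query has to inspect only the entries for which it proves a better bound than all of them. In Section~\ref{sec:cell} we view entries as voters and queries as candidates. A theorem on stable committees then gives $O(t)$ queries that no other query beats on more than $n^2/t$ entries.

In the word RAM we do not know how to compute such a committee. Simply storing the expensive queries fails, because each query can improve the previous bounds by a tiny amount. In Section~\ref{sec:ram} we process the numbers one bit at a time and confine the relevant bounds to a range of five values, in which they cannot improve often.

\subsection{Related work}

Fischer~\cite{Fis26} introduced the select-plus rank. He gave a subcubic static min-plus algorithm for the case that a low-rank decomposition of a factor, or of an approximation of the product, is supplied. Vassilevska Williams and Xu~\cite{VX20} had earlier studied static products with a factor that is approximately of low rank on small blocks. Jin, Park, Saha, and Xu~\cite{JPSX26} derandomized the static monotone product. These algorithms see all queries in advance. The same is true of the static min-plus algorithms of~\cite{Wil18,AV26}. For restrictions on the matrix in Boolean-OMv itself, see~\cite{AASW26}.

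\subsection{Open problems}

We do not prove that unrestricted Min-Plus-OMv is subcubically equivalent to Boolean-OMv in the word RAM. The algorithm of Theorem~\ref{thm:ram} uses Boolean-OMv and one static reporting problem (Lemma~\ref{lem:report}), and we do not know how to reduce the latter to the former. The questions of~\cite{HP24} about counting products also remain open. Finally, our reduction turns a saving of $\varepsilon$ in the exponent into $\Theta(\varepsilon^2)$, whereas on bounded monotone instances the randomized reduction of~\cite{HP24} loses only a constant factor. We have not tried to optimize this dependence.

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\Ot$ hides factors polylogarithmic in $n$. Words have $\Theta(\log n)$ bits. All input numbers are integers whose absolute values are at most a known polynomial in $n$. We use $\pm\infty$ as shorthand for sufficiently large numbers.

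\subsection{Problems}

In each OMv problem we receive an $n\times n$ matrix $M$ and then vectors $v_1,\dots,v_n$, and must output the product $u_j$ of $M$ and $v_j$ before seeing $v_{j+1}$. Running times include preprocessing. The products that we use directly are
\begin{align*}
\text{Boolean:}\quad&u[i]=[\exists k\ M[i,k]\wedge v[k]],&
\text{$\exists$Dominance:}\quad&u[i]=[\exists k\ M[i,k]\le v[k]],\\
\text{Min-Plus:}\quad&u[i]=\min_k\,(M[i,k]+v[k]),&
\text{Min-Max:}\quad&u[i]=\min_k\max\{M[i,k],v[k]\}.
\end{align*}
The $\exists$Equality product is $[\exists k\ M[i,k]=v[k]]$, and the Min-Witness product is the least $k$ with $M[i,k]\wedge v[k]$. We set $V[k,j]=v_j[k]$ and $U[i,j]=u_j[i]$. In Bounded Monotone Min-Plus-OMv, $M$ and $V$ have entries in $[n]$, and one of them has all rows or all columns monotone.

\begin{definition}
A matrix $X$ has \emph{$\Delta$-rank at most $r$} on a set $S$ of positions if there are integer vectors $a_1,b_1,\dots,a_r,b_r$ such that each $(i,j)\in S$ has a \emph{class} $h\in[r]$ with $|X[i,j]-a_h[i]-b_h[j]|\le\Delta$.

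Cut $[n]$ into \emph{blocks} of $\ell$ consecutive indices, and call a product of two blocks a \emph{tile}. An $n\times n$ matrix is \emph{$(\ell,r,\Delta)$-tame} if it has $\Delta$-rank at most $r$ on each tile, except for at most $n^2/\ell^3$ \emph{bad} tiles.
\end{definition}

\subsection{Known results}

\begin{fact}[\cite{HP24}]\label{fact:hp}
The five problems in the first item of Theorem~\ref{thm:main} are equivalent under deterministic subcubic reductions, and Boolean-OMv reduces deterministically to Bounded Monotone Min-Plus-OMv. If Boolean-OMv can be solved in time $O(n^{3-\varepsilon})$, then $\exists$Dominance-OMv and Min-Max-OMv can be solved in time $O(n^{3-\varepsilon/5})$.
\end{fact}

\begin{fact}[{\cite[Theorem~1.1]{LW17}}]\label{fact:lw}
There is a constant $c_0>0$ such that $q\ge n$ online Boolean products with a fixed $n\times n$ matrix can be computed, with high probability, in time $O(qn^2/2^{c_0\sqrt{\log n}})$.
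\end{fact}

\begin{fact}[\cite{Cop82}, see also~\cite{Wil18}]\label{fact:cop}
An $N\times N^{0.1}$ matrix and an $N^{0.1}\times N$ matrix over $\mathbb F_2$ can be multiplied in time $\Ot(N^2)$.
\end{fact}

\section{Reduction from tame Min-Plus-OMv to Boolean-OMv}\label{sec:tame}

This section contains the reduction behind Theorem~\ref{thm:main}. By Fact~\ref{fact:hp}, it may use $\exists$Dominance-OMv and Min-Max-OMv.

\begin{theorem}\label{thm:tame}
Suppose that $\exists$Dominance-OMv and Min-Max-OMv can be solved in time $O(n^{3-\gamma})$, where $0<\gamma\le1$. Let $\ell,r,\Delta,t$ be positive integers with $n^{\Omega(1)}\le\ell\le n$. If one of $M,V,U$ is $(\ell,r,\Delta)$-tame, then Min-Plus-OMv can be solved, by a deterministic reduction, in time
\[\Ot\Bigl(n^3\Bigl(\frac1t+\frac{r^4t^3}{\ell^\gamma}+\frac{\ell^3t^5\Delta}{n^\gamma}\Bigr)\Bigr).\]
\end{theorem}

We restart an $m\times m$ instance of either hypothesized algorithm after every $m$ queries. An instance that receives $q$ queries thus costs $O((m+q)m^{2-\gamma})$.

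We begin with the learning procedure. Let $D:=4\Delta+1$. The $q$ columns of a matrix $X$ with $m$ rows are presented one at a time, each with a set of \emph{required} rows. There are two ways to access the current column $x$. We can \emph{read} one entry. If we read all of $x$, we may also \emph{store} it. Alternatively, for a stored column $y$ and an integer $c$, we can \emph{open the window} $(y,c)$, which reveals the set
\[\{i : cD\le x[i]-y[i]<(c+1)D\}.\]

\begin{lemma}\label{lem:cover}
Let $m\ge2r^2t^2$. There is a deterministic online procedure that reads every required entry or finds it in an opened window. It stores at most $rt$ columns. For each column it opens $O(r^3t^2)$ windows and spends $\Ot(r^3t^2m)$ additional time. If $X$ has $\Delta$-rank at most $r$ on the required positions, the procedure reads $O(mq/t+rtm)$ entries in total.
\end{lemma}

\begin{proof}
Let $\theta:=\lfloor m/(2r^2t^2)\rfloor$. For each column $x$ we give every window a counter, initially zero, and go through the required rows. A row that lies in an opened window is skipped. Otherwise we read $x[i]$, and for each stored $y$ we increment the counter of the window $(y,c)$ that contains $i$. A window is opened when its counter reaches $\theta$.

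As soon as more than $2m/t$ entries of $x$ have been read, we read the rest and store $x$. If $rt$ columns are already stored, we instead \emph{give up} and read all entries from then on.

A column causes at most $rt(2m/t+1)\le3rm$ increments, and $\theta\ge m/(4r^2t^2)$. Hence it opens at most $12r^3t^2$ windows. The bound on the additional time follows.

Now assume the rank bound, and fix a class for every required position. Call $(i,h)$ \emph{known} if some stored column has a required position of class $h$ in row $i$. Suppose that row $i$ of the current column $j$ has class $h$, and that $(i,h)$ is known through the stored column $y$ with index $j'$. Then
\[\bigl|x[i]-y[i]-(b_h[j]-b_h[j'])\bigr|\le2\Delta .\]
For fixed $y$ and $h$, all such rows lie in at most two windows. Altogether, the rows with known class lie in at most $2r\cdot rt$ windows. At most $\theta$ rows are read from any one window, so at most $2r^2t\theta\le m/t$ of the rows read have known class.

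A column that exceeds $2m/t$ reads therefore has more than $m/t$ rows of unknown class, and storing it makes these pairs $(i,h)$ known. There are only $rm$ pairs, so fewer than $rt$ columns exceed the limit. In particular the procedure never gives up, and the bound on the reads follows.
\end{proof}

Next we use tameness to locate the near-minimizers up to a block. For a query $v$, a row $i$, and a block $K$, let $\mu[i,K]:=\min_{k\in K}(M[i,k]+v[k])$. A set $\mathcal K_i$ of blocks is a \emph{candidate set} if some $K\in\mathcal K_i$ has $\mu[i,K]=u[i]$ and every $K\in\mathcal K_i$ has $\mu[i,K]\le u[i]+2D$.

\begin{lemma}\label{lem:cand}
Under the assumptions of Theorem~\ref{thm:tame}, and if $\ell\ge2r^2t^2$, we can compute online, for every query and every row $i$, either $u[i]$ or a candidate set $\mathcal K_i$. The total time is $\Ot(n^3/t+n^3r^4t^3/\ell^\gamma+n^2\ell)$.
\end{lemma}

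\begin{proof}
We run the procedure of Lemma~\ref{lem:cover} separately on every tile of the tame matrix, with all positions required. Incomplete tiles, if any, are read entirely, and instances on incomplete blocks are padded. Counting the bad tiles, the number of entries read is
\[O\bigl(n^2/t+n^2rt/\ell+n^2/\ell+n\ell\bigr).\]
In each of the three cases below, a read entry costs $O(n)$ time over the whole run, which is within the claimed bound.

In the first two cases we compute estimates $e[i,K]\in(\mu[i,K]-D,\ \mu[i,K]]$. Let $e^*:=\min_Ke[i,K]$, so that $u[i]-D<e^*\le u[i]$. Then $\{K: e[i,K]<e^*+D\}$ is a candidate set.

\paragraph{(1) $M$ is tame.}
We run the procedure during preprocessing. Fix a tile $I\times K$. For a stored column $y$ and a number $p=O(r^3t^2)$, let $P_{y,p}$ be the set of positions $(i,k)$ such that the $p$-th window opened for column $k$ has the form $(y,c_k)$ and contains $i$. On this set, $M[i,k]-y[i]-c_kD\in[0,D)$.

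We create a Min-Max instance whose matrix is $-\infty$ on $P_{y,p}$ and $+\infty$ elsewhere. Querying it with the vector $(v[k]+c_kD)_{k\in K}$ and adding $y[i]$ gives the minimum of $M[i,k]+v[k]$ over the $i$-th row of $P_{y,p}$, underestimated by less than $D$. We let $e[i,K]$ be the least of these values and of the sums $M[i,k]+v[k]$ over the entries that were read. Each of the $O(n^2/\ell^2)$ tiles has $O(r^4t^3)$ instances, and each instance costs $O(n\ell^{2-\gamma})$.

\paragraph{(2) $V$ is tame.}
Fix a tile $K\times J$, where $J$ is a block of queries. Whenever a column $y$ is stored, we create for each block $I$ of rows a Min-Max instance with the matrix $(M[i,k]+y[k])_{i\in I,k\in K}$. For an opened window $(y,c)$, we query these instances with the vector that is $-\infty$ on the window and $+\infty$ elsewhere, and add $cD$. This gives the minimum of $M[i,k]+v[k]$ over $k$ in the window, underestimated by less than $D$. For each entry $v[k]$ that was read, we compute $M[i,k]+v[k]$ for all $i$. Again $e[i,K]$ is the least value obtained. The instances cost $O((n/\ell)\,r^3t^2\ell^{3-\gamma})$ per tile.

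\paragraph{(3) $U$ is tame.}
Fix a tile $I\times J$. We read $u[i]$ by computing it naively. Whenever a column $y$ is stored, we create for each block $K$ an $\exists$Dominance instance with the matrix $(M[i,k]-y[i])_{i\in I,k\in K}$. Querying it with $(z-v[k])_{k\in K}$ tells us for which rows $\mu[i,K]\le y[i]+z$.

To open $(y,c)$ we run this test for all $K$, with $z=cD-1$ and with $z=(c+1)D-1$. Row $i$ is in the window exactly when no block passes the first test and some block passes the second. The blocks that pass the second test then form a candidate set. The cost per tile is as in case~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $r':=\lceil3\ell t\ln n\rceil$. We may assume $\ell\ge2r^2t^2$ and $n\ge2r'^2t^2$, since otherwise the naive algorithm meets the bound. For each query we first apply Lemma~\ref{lem:cand}. Call a row \emph{heavy} if it receives a candidate set with more than $n/(\ell t)$ blocks.

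\paragraph{Rows that are not heavy.}
Either $u[i]$ is already known, or we find it by scanning the blocks of $\mathcal K_i$ in time $O(n/t)$.

\paragraph{Heavy rows.}
If row $i$ is heavy for query $j$, then more than $n/(\ell t)$ indices $k$ satisfy
\begin{equation}\label{eq:near}
0\le M[i,k]+V[k,j]-U[i,j]\le2D .
\end{equation}
A sample of $r'$ independent random indices misses all of them with probability at most $n^{-3}$. There are at most $n^2$ heavy positions $(i,j)$, so some set of at most $r'$ indices contains a solution of~\eqref{eq:near} for each of them. The corresponding columns of $M$ and rows of $V$ show that $U$ has $2D$-rank at most $r'$ on the heavy positions. The algorithm never needs to find this set.

We run Lemma~\ref{lem:cover} on the whole matrix $U$, with rank $r'$, error $2D$, and window width $D':=8D+1$. The required rows are the heavy ones. An entry is read naively in time $O(n)$. For each stored column $y$ we create an $n\times n$ $\exists$Dominance instance with the matrix $(M[i,k]-y[i])_{i,k}$. Querying it with $(z-v[k])_k$ tells us for which rows $u[i]\le y[i]+z$. To open $(y,c)$ we do this for every $z$ from $cD'-1$ to $(c+1)D'-1$. This identifies the rows in the window and gives their exact values. Thus every heavy row is answered.

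\paragraph{Running time.}
For the heavy rows, the reads cost $O(n^3/t+r'tn^2)$. There are at most $r't$ instances, and together they receive $O(nr'^3t^2D')$ queries, so they cost $\Ot(\ell^3t^5\Delta\,n^{3-\gamma})$. This also dominates the additional time in Lemma~\ref{lem:cover} and the term $n^2\ell$ in Lemma~\ref{lem:cand}. Adding the other terms gives the theorem.
\end{proof}

The algorithm is correct on every input, since tameness is used only to bound the time. If we do not know which matrix is tame, we interleave the three versions and output each answer as soon as one of them has it.

\section{Algorithm for unrestricted Min-Plus-OMv}\label{sec:ram}

In this section we prove Theorem~\ref{thm:ram}. Let $t:=\lceil2^{c\sqrt{\log n}}\rceil$ for a small enough constant $c>0$, and let $T:=t^2$.

We need a static subroutine. It adapts the polynomial method of~\cite{AWY15,LW17} to comparisons, using the bucketing idea of~\cite{Mat91}. For a list $\mathcal P$ of pairs $(\alpha,\beta)$ of integer vectors, let
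\[\Dom(\mathcal P):=\{(i,k)\in[n]^2:\alpha[i]>\beta[k]\text{ for all }(\alpha,\beta)\in\mathcal P\}.\]

\begin{lemma}\label{lem:report}
Let $\mathcal P,\mathcal Q$ be lists of length at most $d:=6t^2$, and suppose that membership in $F:=\Dom(\mathcal P)\setminus\Dom(\mathcal Q)$ can be tested in constant time. In time $\Ot(n^2/\sqrt t)$ we can, with high probability, list $F$ if $|F|\le n^2/t$ and report that $|F|>n^2/t$ otherwise.
\end{lemma}

\begin{proof}
For each $(\alpha,\beta)$, sort its $2n$ entries, putting entries of $\alpha$ before equal entries of $\beta$. Cut the order into $g:=dt$ groups of size $O(n/g)$. Call $(i,k)$ \emph{exceptional} if $\alpha[i]$ and $\beta[k]$ share a group for some $(\alpha,\beta)$. There are $O(dn^2/g)=O(n^2/t)$ exceptional positions, and we test them directly.

Now compare group numbers instead of entries. This defines a set $F'$ that differs from $F$ only in exceptional positions. Each comparison becomes a $0/1$ matrix $C_a$, and over $\mathbb F_2$ the matrix $1+C_a$ has an explicit factorization of rank at most $g$. Here $1$ denotes the all-ones matrix.

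Let $s:=\lceil t^{1/4}\rceil$ and $q:=\lceil2\log_2s\rceil+6$. With independent random bits $\rho_{p,a}$, form the entrywise product
\[\Pi_{\mathcal P}:=\prod_{p=1}^q\Bigl(1+\sum_{a\in\mathcal P}\rho_{p,a}(1+C_a)\Bigr),\]
and define $\Pi_{\mathcal Q}$ likewise. Each entry of $\Pi_{\mathcal P}$ equals the conjunction of the $C_a$ with probability at least $1-2^{-q}$. So on any fixed $s\times s$ tile, the entrywise product $\Phi:=\Pi_{\mathcal P}(1+\Pi_{\mathcal Q})$ equals the indicator of $F'$ with probability at least $31/32$. Moreover, $\Phi$ has an explicit factorization of rank at most $2(dg+1)^{2q}=2^{O(\log^2t)}$. For small $c$ this is at most $(n/s)^{0.1}$.

Choose random bits $\lambda_i,\nu_k$. The sums $\sum_{i\in I,k\in K}\lambda_i\nu_k\Phi[i,k]$ over all $s\times s$ tiles $I\times K$ are the entries of one matrix product, which takes time $\Ot(n^2/s^2)$ by Fact~\ref{fact:cop}. The sum is $1$ with probability at most $1/32$ if the tile misses $F'$. Otherwise it is $1$ with probability at least $\frac{31}{32}\cdot\frac14$, because a nonzero bilinear form is $1$ on at least a quarter of its inputs. After $O(\log n)$ repetitions we know, with high probability, which tiles meet $F'$.

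If the number of these tiles exceeds $n^2/t$ plus the number of exceptional positions, then $|F|>n^2/t$. Otherwise we test all their positions in time $O(s^2n^2/t)$ and obtain $F$ exactly.
\end{proof}

We now set up the scaling. After a shift, all entries of $M$ and of the queries lie in $[0,2^B)$, where $B=O(\log n)$. For a level $b\in\{0,\dots,B\}$ and a query $x$ with vector $v^x$, let $M_b:=\lfloor M/2^b\rfloor$ and $v^x_b:=\lfloor v^x/2^b\rfloor$, and let $u^x_b$ be their min-plus product. Define
\[w^x_b[i,k]:=u^x_b[i]-v^x_b[k],\qquad N^x_b:=\{(i,k):M_b[i,k]-w^x_b[i,k]\le1\}.\]
We always have $w^x_b\le M_b$, and $N^x_b$ contains all minimizers at level $b$. The entries of $u^x_b-2u^x_{b+1}$ are at most $2$, while $M_b\ge2M_{b+1}$ and $v^x_b\ge2v^x_{b+1}$. Hence $M_b-w^x_b\ge2(M_{b+1}-w^x_{b+1})-2$, which gives
\begin{equation}\label{eq:nest}
N^x_b\subseteq N^x_{b+1}.
\end{equation}

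\begin{proof}[Proof of Theorem~\ref{thm:ram}]
For each level we keep a \emph{main list} $R_b$ and an \emph{auxiliary list} $A_b$ of earlier queries. We maintain the $n\times n$ tables
\[E_b:=\bigcup_{y\in R_b}N^y_b,\qquad L_b:=\max_{y\in R_b}w^y_b,\qquad L'_b:=\max_{z\in A_b}w^z_b,\]
where an empty maximum is $-\infty$. On $E_b$ we have $M_b-L_b\in\{0,1\}$. Write $X^x_b:=N^x_b\setminus E_b$. With each $z\in A_b$ we store the set $X^z_b$, which will have at most $n^2/T$ elements. We will show that $|R_b|\le T$ and $|A_b|\le5t$.

Initially $R_B$ contains the zero query and all other lists are empty. At level $B$ all numbers are zero, so $E_B=[n]^2$ and $X^x_B=\emptyset$ for every $x$. A query $x$ is processed for $b=B-1,\dots,0$. On entering level $b$ we have a list of $X^x_{b+1}$, of size at most $n^2/T$. The answer is $u^x_0$.

\paragraph{First step: computing $u^x_b$.}
By~\eqref{eq:nest}, all minimizers lie in $X^x_{b+1}\cup E_{b+1}$. We scan the first set. The second is the union of the at most $4T$ sets
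\[P_{y,e}:=\{(i,k):M_b[i,k]=2w^y_{b+1}[i,k]+e\},\qquad y\in R_{b+1},\ e\in\{0,1,2,3\}.\]
On $P_{y,e}$ we have $M_b[i,k]+v^x_b[k]=2u^y_{b+1}[i]+e+f[k]$, where $f:=v^x_b-2v^y_{b+1}$. So it suffices to minimize $f[k]$ over each row of $P_{y,e}$.

For each $P_{y,e}$ we keep a Boolean-OMv instance (Fact~\ref{fact:lw}). We sort the indices $k$ by $f[k]$, cut them into $T^2$ groups of nearly equal size, and query the instance with the indicator vector of each group. For every row we then scan the first group that it meets. Over all $y$ and $e$, the scans take time $O(n^2/T)$.

\paragraph{Second step: computing $X^x_b$.}
Let $F$ be the set of positions at which
\[2L_{b+1}-1\le w^x_b\le2L_{b+1}+3\qquad\text{and}\qquad w^x_b>L'_b .\]
We claim that
\begin{equation}\label{eq:cover}
X^x_b\subseteq X^x_{b+1}\cup F\cup\bigcup_{z\in A_b}X^z_b .
\end{equation}
Take a position in $X^x_b\setminus X^x_{b+1}$. By~\eqref{eq:nest} it lies in $E_{b+1}$, so there $M_b-2L_{b+1}\in\{0,1,2,3\}$. Since also $M_b-w^x_b\in\{0,1\}$, the first condition defining $F$ holds. If the second fails, then $w^z_b\ge w^x_b\ge M_b-1$ for some $z\in A_b$. The position then lies in $N^z_b\setminus E_b=X^z_b$. This proves~\eqref{eq:cover}.

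Each matrix $w$ is a vector indexed by rows minus a vector indexed by columns. Thus $F=\Dom(\mathcal P)\setminus\Dom(\mathcal Q)$, where $\mathcal P$ expresses the conditions $w^x_b>2w^y_{b+1}-2$ for $y\in R_{b+1}$ and $w^x_b>w^z_b$ for $z\in A_b$, and $\mathcal Q$ expresses $w^x_b>2w^y_{b+1}+3$ for $y\in R_{b+1}$. Both lists have length at most $T+5t\le6t^2$, and the tables give a constant-time membership test. We apply Lemma~\ref{lem:report}. If it lists $F$, we obtain $X^x_b$ by testing the $O(n^2/t)$ positions on the right side of~\eqref{eq:cover}.

\paragraph{Updates.}
If $|F|\le n^2/t$ and $|X^x_b|\le n^2/T$, we move to the next level. Otherwise the query is \emph{expensive}. We answer it and compute $X^x_b$ naively, and make one of two updates.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $|X^x_b|>n^2/T$, we add $x$ to $R_b$, and empty $A_b$ and (if $b>0$) $A_{b-1}$.
\item Otherwise $|F|>n^2/t$, and we add $x$ to $A_b$ together with $X^x_b$.
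\end{enumerate}
Update~(i) enlarges $E_b$ by more than $n^2/T$, so $|R_b|\le T$. Hence $A_b$ is emptied at most $2T$ times.

Between two such times, $E_b$ and $L_{b+1}$ do not change. In particular the stored sets $X^z_b$ remain valid. A position can belong to $F$ in at most five updates of type~(ii) during this period, because its values $w^x_b$ in these updates increase strictly within a fixed range of five integers. Each such update has $|F|>n^2/t$, so $|A_b|\le5t$.

\paragraph{Running time.}
There are $O(BTt)$ expensive queries, each costing $\Ot(n^2)$. There are $O(BT)$ Boolean-OMv instances, each receiving at most $nT^2$ queries. All other work takes time $\Ot(n^2/\sqrt t)$ per query. The total is
\[\Ot\bigl(n^2t^3+t^6n^3/2^{c_0\sqrt{\log n}}+n^3/\sqrt t\bigr),\]
which is $n^3/2^{\Omega(\sqrt{\log n})}$ when $c\le c_0/7$. Until a subroutine errs, the inputs of all subroutines depend only on the instance and not on the random bits. A union bound therefore shows that all of them are correct with high probability.
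\end{proof}

\section{Cell-probe data structure for unrestricted Min-Plus-OMv}\label{sec:cell}

In this section we prove Theorem~\ref{thm:cell}. The following lemma is a form of the theorem of Jiang, Munagala, and Wang~\cite{JMW20} on approximately stable committees, which builds on the stable lotteries of~\cite{CJMW19}. We include their argument for completeness.

\begin{lemma}\label{lem:committee}
Let $\Omega$ and $C$ be finite nonempty sets, and let $w_x(c)$ be a real number for each $x\in\Omega$ and $c\in C$. Write $w_S(c):=\max_{y\in S}w_y(c)$. For every integer $t\ge1$ there is a set $S\subseteq\Omega$ of size at most $24t$ such that every $x\in\Omega$ has $w_x(c)>w_S(c)$ for at most $2|C|/t$ elements $c\in C$.
\end{lemma}

\begin{proof}
Say that $x$ \emph{beats} $S$ at $c$ if $w_x(c)>w_S(c)$. Fix $C'\subseteq C$ and an integer $p\ge1$. If $x$ and the $p$ members of a tuple $S$ are drawn independently from one distribution, then by symmetry $x$ beats $S$ at any given $c$ with probability at most $1/(p+1)$. By the minimax theorem, there is a distribution $\mathcal D$ on $p$-tuples such that every fixed $x$ beats $S\sim\mathcal D$ at no more than $|C'|/(p+1)$ elements of $C'$ in expectation.

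Let $m(c)$ be a median of $w_S(c)$ under $\mathcal D$. By averaging, some tuple $S'$ has $w_{S'}(c)\ge m(c)$ on a set $C''$ containing at least half of $C'$. If $x$ beats $S'$ at $c\in C''$, then it beats $S\sim\mathcal D$ at $c$ with probability at least $1/2$. So every $x$ beats $S'$ at no more than $2|C'|/(p+1)$ elements of $C''$.

Start with $C'=C$. In round $a=0,1,\dots$, apply this with $p=\lfloor8t(2/3)^a\rfloor$, add $S'$ to $S$, and remove $C''$ from $C'$. Stop when $p$ would be zero. Then $|S|\le24t$. At the start of round $a$ we have $|C'|\le2^{-a}|C|$, so fewer than $|C|/(8t)$ elements remain at the end. The number of removed elements at which $x$ beats $S$ is at most
\[\sum_{a\ge0}\frac{2\cdot2^{-a}|C|}{8t(2/3)^a}=\frac{|C|}{t}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
To avoid ties, let $M'[i,k]:=nM[i,k]+k-1$. For a query $v$, let $u'_v$ be the min-plus product of $M'$ and $nv$. The required answer is $\lfloor u'_v/n\rfloor$. Put $w_v(i,k):=u'_v[i]-nv[k]$, which is at most $M'[i,k]$.

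We apply Lemma~\ref{lem:committee} to the finite set $\Omega$ of all possible queries and to $C=[n]^2$. For each $y\in S$ we store $y$ and $u'_y$, which takes $O(tn)$ words.

Given a query $v$, the algorithm reads all these words. Let $L[i,k]$ be the least integer that is at least $w_S(i,k)$ and congruent to $k-1$ modulo $n$. Then $L\le M'$. In each row $i$, the lower bounds $L[i,k]+nv[k]$ are distinct, since they have different residues. The algorithm probes the entries $M[i,k]$ in increasing order of these bounds. It stops when the next bound is at least the smallest sum $M'[i,k]+nv[k]$ seen so far. That sum is then $u'_v[i]$.

The bound of the minimizer is at most $u'_v[i]$, so the algorithm stops before reaching any bound greater than $u'_v[i]$. At most one bound in the row equals $u'_v[i]$. Every other probed position satisfies
\[w_S(i,k)\le L[i,k]<u'_v[i]-nv[k]=w_v(i,k).\]
By the choice of $S$, there are at most $2n^2/t$ such positions. The query therefore makes $O(tn+n^2/t)$ probes.
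\end{proof}

\section{Remaining reductions}

It remains to derive Theorem~\ref{thm:main} from Theorem~\ref{thm:tame}.

\begin{observation}\label{obs:tame}
If Boolean-OMv can be solved in time $O(n^{3-\varepsilon})$, where $0<\varepsilon\le1$, then Low-Variation, Low-Rank, and Bounded Monotone Min-Plus-OMv can be solved in time $\Ot(n^{3-\eta})$, with $\eta=(\varepsilon/5)^2/55$.
\end{observation}

\begin{proof}
By Fact~\ref{fact:hp}, Theorem~\ref{thm:tame} applies with $\gamma=\varepsilon/5$. Set
\[t=r=\lceil n^\eta\rceil,\qquad\ell=\lceil t^{8/\gamma}\rceil,\qquad\Delta=t\ell^3.\]
Then $r^4t^3/\ell^\gamma\le1/t$, and $\ell^3t^6\Delta=\ell^6t^7=O(t^{55/\gamma})=O(n^\gamma)$. The running time is thus $\Ot(n^3/t)$, and we only have to check tameness.

A matrix of select-plus rank at most $n^\eta$ is tame by definition. If $\var(X)\le n^{2+\eta}$, then at most $n^2/\ell^3$ tiles have variation greater than $\Delta$. Take any other tile, with first row $i_0$ and first column $k_0$. For $(i,k)$ in this tile, the quantity
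\[X[i,k]-X[i,k_0]-X[i_0,k]+X[i_0,k_0]\]
is a sum of distinct adjacent mixed differences inside the tile. Its absolute value is at most $\Delta$, so the tile has $\Delta$-rank at most $1$.

Finally, suppose that $X$ has entries in $[n]$ and monotone rows. The absolute differences of consecutive entries sum to at most $n$ in each row, and each of them contributes to at most two terms of $\var(X)$. Hence $\var(X)\le2n^2$, which is at most $n^{2+\eta}$ for large $n$. Monotone columns are symmetric.
\end{proof}

\begin{observation}\label{obs:bool}
For every $\eta>0$, Boolean-OMv reduces to Low-Variation Min-Plus-OMv and to Low-Rank Min-Plus-OMv, with $O(n^2)$ additional time.
\end{observation}

\begin{proof}
Replace $M$ by $1-M$ and each query $v$ by $1-v$. An entry of the Boolean product is $1$ exactly when the corresponding min-plus entry is $0$. All three matrices have entries in $\{0,1,2\}$, so they have variation $O(n^2)$ and select-plus rank at most $3$.
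\end{proof}

Observations~\ref{obs:tame} and~\ref{obs:bool}, together with Fact~\ref{fact:hp}, prove Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\small
\bibitem{AASW26} A.~Abboud, S.~Akmal, R.~Safier, and N.~Wallheimer. Lower bounds for structured OMv, APSP, and triangle detection. arXiv:2611.39095, 2026.
\bibitem{AWY15} A.~Abboud, R.~Williams, and H.~Yu. More applications of the polynomial method to algorithm design. In \emph{SODA}, 2015.
\bibitem{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{BGSV19} K.~Bringmann, F.~Grandoni, B.~Saha, and V.~Vassilevska Williams. Truly subcubic algorithms for language edit distance and RNA folding via fast bounded-difference min-plus product. \emph{SIAM J. Comput.}, 2019.
\bibitem{CKL18} D.~Chakraborty, L.~Kamma, and K.~G. Larsen. Tight cell probe bounds for succinct Boolean matrix-vector multiplication. In \emph{STOC}, 2018.
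\bibitem{CDGVXY18} L.~Chen, E.~D. Demaine, Y.~Gu, V.~Vassilevska Williams, Y.~Xu, and Y.~Yu. Nearly optimal separation between partially and fully retroactive data structures. In \emph{SWAT}, 2018.
\bibitem{CJMW19} Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang. Group fairness in committee selection. In \emph{EC}, 2019.
\bibitem{Cop82} D.~Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.}, 1982.
\bibitem{Fis26} N.~Fischer. Universe reduction for APSP: Equivalence of three fine-grained hypotheses. arXiv:2603.27736, 2026.
\bibitem{HKNS15} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{STOC}, 2015.
\bibitem{HP24} B.~Hu and A.~Polak. Non-Boolean OMv: One more reason to believe lower bounds for dynamic problems. arXiv:2409.15970, 2024.
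\bibitem{JMW20} Z.~Jiang, K.~Munagala, and K.~Wang. Approximately stable committee selection. In \emph{STOC}, 2020.
\bibitem{JPSX26} C.~Jin, J.~Park, B.~Saha, and Y.~Xu. Deterministic monotone min-plus product and convolution. arXiv:2605.07150, 2026.
\bibitem{LW17} K.~G. Larsen and R.~Williams. Faster online matrix-vector multiplication. In \emph{SODA}, 2017. arXiv:1605.01695.
\bibitem{Mat91} J.~Matou\v{s}ek. Computing dominances in $E^n$. \emph{Inf. Process. Lett.}, 1991.
\bibitem{VX20} V.~Vassilevska Williams and Y.~Xu. Truly subcubic min-plus product for less structured matrices, with applications. In \emph{SODA}, 2020.
\bibitem{Wil18} R.~Williams. Faster all-pairs shortest paths via circuit complexity. \emph{SIAM J. Comput.}, 2018.
\end{thebibliography}

\end{document}
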